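\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Quotients of stable spaces and of Orlicz-Lorentz spaces]{An isomorphic Krivine-Maurey theorem and quotients of Orlicz-Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stable Banach spaces, copies of $\ell_p$, quotient spaces, dual spaces, UMD spaces, Orlicz-Lorentz spaces}

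\thanks{2020 \emph{Mathematics Subject Classification.} 46B03, 46B06, 46B10, 46B25, 46E30}


\begin{abstract}
We introduce tree-stability, an isomorphically invariant form of the stability of Krivine and Maurey, and show that it still forces every infinite dimensional subspace to contain some $\ell_p$. We then prove that the UMD spaces which are tree-stable together with their duals form a class closed under subspaces, quotients and duality. Consequently, if a UMD space and its dual have equivalent stable norms, then every infinite dimensional subspace of a quotient of this space contains some $\ell_p$. We show that the K\"othe duals $\MM_{\varphi,w}$ of Orlicz-Lorentz spaces are stable under condition $\Delta_2$, and deduce this conclusion for $\Lambda_{\varphi,w}$ and $\MM_{\varphi,w}$ whenever $\varphi$ and its complementary function satisfy $\Delta_2$ and $w$ is regular. The conclusion persists under any finite succession of direct sums, subspaces, quotients, duals, reflexive Bochner spaces, and real or complex interpolation in the reflexive range.
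\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{prelim}

Since Tsirelson \cite{T} found a Banach space containing neither $c_0$ nor any $\ell_p$, a central problem has been to decide which natural spaces are free of this pathology. For subspaces the main tool is the theorem of Krivine and Maurey \cite{KM}, which extends that of Aldous \cite{A} on $L_1$: every infinite dimensional stable space contains some $\ell_p$. It applies to Orlicz and Lorentz spaces \cite{G,R}. The $\ell_p$-subspaces of Orlicz-Lorentz spaces were studied by Kami\'nska and Raynaud \cite{KR1,KR2}, who subsequently described the duals of these spaces \cite{KR3}, see also \cite{KLR}. Duality raises the same problem for quotients and their subspaces. Here the theory of stable spaces gives no direct information, because stability is an isometric condition on iterated limits and the infimum defining a quotient norm does not commute with such limits (on this subject see \cite{BR}). In this paper we extend the Krivine-Maurey theorem to quotients, in a generality which covers the Orlicz-Lorentz spaces under the usual conditions for superreflexivity.

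We begin with notation and known facts. Banach spaces are real, unless stated otherwise, and subspaces are closed. A {\it subquotient} of $E$ is a subspace of a quotient of $E$, that is a space $Y/Z$ with $Z\subset Y\subset E$. A function $\Phi:X\to\mathbb R$, bounded on bounded subsets of a Banach space $X$, is {\it stable} if
\[
\lim_{n,\U}\lim_{m,\U'}\Phi(x_n+y_m)=\lim_{m,\U'}\lim_{n,\U}\Phi(x_n+y_m)
\]
for all bounded sequences $(x_n)$, $(y_m)$ and all ultrafilters $\U,\U'$ on $\mathbb N$. By a standard extraction argument it suffices to check this for ordinary iterated limits, whenever both exist. The space $X$ is {\it stable} if its norm is. If $X$ is stable then so is the Bochner space $L_p(X)$, $1\le p<\infty$ \cite{KM}.

A space $E$ is {\it UMD} if there is $\beta<\infty$ such that
\[
\Big\|\sum_{k=0}^n\eps_kd_k\Big\|_{L_2(E)}\le\beta\Big\|\sum_{k=0}^n d_k\Big\|_{L_2(E)}
\]
for all signs $\eps_k$ and all $E$-valued martingales with initial value $d_0$ and differences $d_1,\dots,d_n$. The least such $\beta$, the UMD constant, does not increase on passing to a subspace, a quotient or the dual. All ultrapowers of a UMD space $E$ are reflexive, and $L_p(E)$ is UMD for $1<p<\infty$ \cite{HNVW}.

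Let $I=(0,a)$, $0<a\le\infty$. By $|A|$ we denote the Lebesgue measure of $A\subset I$ and by $f^*$ the decreasing rearrangement of $f$. We write $g\prec f$ if $\int_0^tg^*\le\int_0^tf^*$ for all $t\in I$. Throughout, $w$ is a positive decreasing weight on $I$ with $W(t)=\int_0^tw<\infty$ for $t\in I$, and with $W(\infty)=\infty$ if $a=\infty$. It is {\it regular} if $W(t)\le Ctw(t)$ for some $C$ and all $t\in I$. An {\it Orlicz function} is a convex, strictly increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$, and $\varphi_*$ is its complementary function. Condition $\Delta_2$ means that $\varphi(2u)\le C\varphi(u)$ for some $C$ and all $u\ge0$, and $\varphi$ is an {\it $N$-function} if $\varphi(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Consider the modulars
\begin{equation}\label{modulars}
\begin{aligned}
\rho(f)&=\int_I\varphi(f^*)w=\sup_{0\le v\prec w}\int_I\varphi(|f|)v,\\
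P(f)&=\inf_{0\le v\prec w}\int_I\varphi\Big(\frac{|f|}{v}\Big)v.
\end{aligned}
\end{equation}
Where $v$ vanishes, the last integrand is $0$ if $f=0$ and $\infty$ otherwise. The Luxemburg norm $\|f\|=\inf\{\lambda>0:G(f/\lambda)\le1\}$ defines the Orlicz-Lorentz space $\Lambda_{\varphi,w}$ when $G=\rho$, and the space $\MM_{\varphi,w}$ when $G=P$. It is proved in \cite[Section 4]{KR3} that $P$ is convex and rearrangement invariant and that $\MM_{\varphi,w}$ is a Banach function space with the Fatou property. Moreover, if $\varphi$ is an $N$-function then $\MM_{\varphi,w}$ is the K\"othe dual of $\Lambda_{\varphi_*,w}$ with equivalent norms, a fact attributed there to Le\'snik. For rearrangement invariant spaces we refer to \cite{BS}.

We turn to a description of the results. Maurey, Milman and Tomczak-Jaegermann \cite{MMT} asked for an isomorphic version of stable spaces. A natural candidate is asymptotic symmetry \cite{JKO}, which requires that permuting the limits in $\lim_{n_1}\cdots\lim_{n_k}\|x^1_{n_1}+\dots+x^k_{n_k}\|$ changes the value by at most a fixed factor. However, Tsirelson's space has this property. In section \ref{sec:trees} we impose the same requirement on expressions in which finite sums and limits are nested to an arbitrary countable depth. We call the resulting spaces tree-stable. Every space isomorphic to a stable space is of this kind.

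In section \ref{sec:lp} we prove that every infinite dimensional tree-stable space contains some $\ell_p$, with distortion arbitrarily close to the constant of tree-stability (Theorem \ref{th:KM}). For constant one this is the theorem of Krivine and Maurey. The approximate eigenvectors used in the proof come from Krivine \cite{K} and Lemberg \cite{L}, and the idea of proving the Krivine-Maurey theorem by means of countable ordinals goes back to Bu \cite{Bu}.

Section \ref{sec:quotients} contains the main result, Theorem \ref{th:main}. {\it If a UMD space $E$ and its dual are tree-stable, in particular if both have equivalent stable norms, then every infinite dimensional subquotient of $E$ contains some $\ell_p$ and has some $\ell_q$ as a quotient.} The key step is to lift a nested expression from a quotient to $E$, with a loss which does not depend on its depth. For this we use a vector valued form of the tree projection of Bourgain, Rosenthal and Schechtman \cite{BRS}. It follows that no Tsirelson-type space can be produced from reflexive Lebesgue spaces by finitely many of the standard constructions (Corollary \ref{cor:operations}). The closest recent work known to us is that of Gao and Huang \cite{GH} on copies of $\ell_r$ in subspaces of noncommutative $L_p$-spaces, where martingale transforms are also combined with an iteration of Krivine's argument.

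In section \ref{sec:OL} we use the formulas (\ref{modulars}) to show that both $\Lambda_{\varphi,w}$ and $\MM_{\varphi,w}$ are stable whenever $\varphi$ satisfies condition $\Delta_2$. If moreover $\varphi_*$ satisfies $\Delta_2$ and $w$ is regular, then the main theorem applies to them (Theorem \ref{th:OL}). This includes all reflexive Orlicz spaces on $I$ and all Lorentz spaces $L_{p,q}$ with $1<p,q<\infty$.

\section{Iterated Limits along Trees}\label{sec:trees}

We fix a free ultrafilter $\U$ on $\mathbb N$. The words ``for most $n$'' will mean for all $n$ in some member of $\U$.

\subsection{Forests and their filters}

{\it Forests} and {\it trees} form the smallest classes such that every finite sequence $T=(t_1,\dots,t_k)$, $k\ge0$, of trees is a forest, and every infinite sequence $t=(t(n))_{n\in\mathbb N}$ of forests is a tree. The construction starts from the empty forest, and the simplest tree is $t_\circ=(\emptyset,\emptyset,\dots)$. A forest is the pattern of a finite sum, and a tree is the pattern of a limit. We identify a tree $t$ with the forest $(t)$, and write $S+T$ for the concatenation of two forests. By $T[i,n]$ we denote the forest obtained from $T$ on replacing $t_i$ by the trees of $t_i(n)$.

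The height of a tree is the ordinal $h(t)=\sup(h(s)+1)$, where $s$ runs over the trees of all forests $t(n)$. Let $r(T)$ be the natural (Hessenberg) sum of the ordinals $\omega^{h(t_i)}$. Then $r(T[i,n])<r(T)$, and deleting a tree also decreases $r(T)$. Induction on forests will always mean induction on $r(T)$.

The countable set $\Omega(T)$ of {\it outcomes} is defined by
\[
\Omega(t_1,\dots,t_k)=\prod_{i=1}^k\Omega(t_i),\qquad \Omega(t)=\bigsqcup_{n\in\mathbb N}\Omega(t(n)),
\]
where $\Omega(\emptyset)$ is one point. For every fixed $i$ the sets $\Omega(T[i,n])$, $n\in\mathbb N$, form a partition of $\Omega(T)$. We define a proper filter $\F_T$ on $\Omega(T)$ by $\F_\emptyset=\{\Omega(\emptyset)\}$ and, for $T\neq\emptyset$,
\begin{equation}\label{filter}
A\in\F_T\iff \text{for every } i,\ \ A\cap\Omega(T[i,n])\in\F_{T[i,n]}\ \text{ for most } n.
\end{equation}
Thus for any real function $u$ on $\Omega(T)$,
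\begin{equation}\label{limsup}
\limsup_{\F_T}u=\max_i\,\lim_{n,\U}\,\limsup_{\F_{T[i,n]}}u,\qquad
\liminf_{\F_T}u=\min_i\,\lim_{n,\U}\,\liminf_{\F_{T[i,n]}}u.
\end{equation}
The order of the trees plays no role in (\ref{filter}). If $T'$ is obtained by permuting trees, in $T$ or in the forests occurring inside $T$, then the resulting bijection $\Omega(T)\to\Omega(T')$, called a {\it relabelling}, carries $\F_T$ onto $\F_{T'}$.

Using only $i=1$ at each step of the recursion (\ref{filter}) we get an ultrafilter $\V_T\supset\F_T$, which does depend on the order. By induction on $S$,
\begin{equation}\label{product}
\lim_{\V_{S+T}}u=\lim_{\xi,\V_S}\lim_{\eta,\V_T}u(\xi,\eta).
\end{equation}
For $A\subset\Omega(S+T)$ and $\xi\in\Omega(S)$ let $A_\xi=\{\eta\in\Omega(T):(\xi,\eta)\in A\}$.

\begin{lemma}\label{lem:sections}
Let $S$ and $T$ be forests.
\begin{itemize}
\item[(i)] If $A\in\F_{S+T}$ then $\{\xi:A_\xi\in\F_T\}\in\F_S$.
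\item[(ii)] $B\times\Omega(T)\in\F_{S+T}$ if and only if $B\in\F_S$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is trivial for $S=\emptyset$. Otherwise, for every index $i$ of $S$ and most $n$, the trace of $A$ on $\Omega(S[i,n]+T)$ belongs to $\F_{S[i,n]+T}$. By induction the trace of $\{\xi:A_\xi\in\F_T\}$ on $\Omega(S[i,n])$ belongs to $\F_{S[i,n]}$, which gives (i).

The ``only if'' part of (ii) follows from (i). The converse follows by induction on $S+T$. Indeed the traces of $B\times\Omega(T)$ which occur in (\ref{filter}) are $(B\cap\Omega(S[i,n]))\times\Omega(T)$ and $B\times\Omega(T[i,n])$, and the induction hypothesis applies to them for most $n$.
\end{proof}

\subsection{Tree-stable spaces}

For a function $x$ from $\Omega(T)$ to a Banach space $X$ set
\[
N^+(x)=\limsup_{\F_T}\|x\|,\qquad N^-(x)=\liminf_{\F_T}\|x\|,\qquad N(x)=\lim_{\V_T}\|x\|.
\]
Then $N^-\le N\le N^+$ and $N^\pm(x+y)\le N^\pm(x)+N^+(y)$. If $x$ is defined on $\Omega(S)$ and $y$ on $\Omega(T)$, we put $(x\oplus y)(\xi,\eta)=x(\xi)+y(\eta)$ on $\Omega(S+T)$.

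\begin{definition}
The {\it additive} functions are defined by recursion. Every function on $\Omega(\emptyset)$ is additive. A function $x$ on $\Omega(t)$, where $t$ is a tree, is additive if its restrictions $x_n$ to $\Omega(t(n))$ are additive and $\sup_nN^+(x_n)<\infty$. A function on $\Omega(t_1,\dots,t_k)$, $k\ge2$, is additive if it equals $x_1\oplus\dots\oplus x_k$ with $x_i$ additive on $\Omega(t_i)$.

A Banach space $X$ is {\it $K$-tree-stable} if $N^+(x)\le KN^-(x)$ for every forest $T$ and every additive $x:\Omega(T)\to X$. It is {\it tree-stable} if this holds for some $K\ge1$.
\end{definition}

By induction and Lemma \ref{lem:sections}(ii), the additive functions on $\Omega(T)$ form a linear space which contains the constants and on which $N^+$ is finite. Additivity is preserved by the operation $\oplus$, by restriction to $\Omega(T[i,n])$ and by bounded linear operators. Hence tree-stability passes to subspaces and to isomorphic spaces. It passes to finite direct sums as well, since for the norm $\|x\|+\|y\|$ we have $N^+(x,y)\le N^+(x)+N^+(y)$ and $N^-(x,y)\ge N^-(x)+N^-(y)$.

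\begin{proposition}\label{prop:stable}
If $\Phi$ is a stable function on $X$ and $x:\Omega(T)\to X$ is additive, then $\Phi\circ x$ converges along $\F_T$. In particular the following hold.
\begin{itemize}
\item[(i)] Every stable space is $1$-tree-stable.
\item[(ii)] If $X$ is reflexive and $x:\Omega(T)\to X$, $f:\Omega(T)\to X^*$ are additive, then $\langle f,x\rangle$ converges along $\F_T$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $T=(t_1,\dots,t_k)$. By (\ref{product}) and the stability of $\Phi$, the number $\ell=\lim_{\V_T}\Phi\circ x$ does not change when $T$ is replaced by $T'=(t_i,\dots,t_k)+(t_1,\dots,t_{i-1})$. Therefore, by the induction hypothesis,
\[
\ell=\lim_{n,\U}\lim_{\V_{T'[1,n]}}\Phi\circ x=\lim_{n,\U}\lim_{\F_{T[i,n]}}\Phi\circ x
\]
for every $i$, and (\ref{limsup}) gives the convergence. Now (i) is immediate. For (ii) take $\Phi(x,f)=\langle f,x\rangle$ on $X\oplus X^*$. This function is stable, because for bounded sequences both iterated limits of $\langle f_n,x_m\rangle$ equal the pairing of the two weak limits.
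\end{proof}

\begin{example}\label{ex:c0}
If $T$ consists of $k$ copies of $t_\circ$, then the additive functions are the sums $x^1_{n_1}+\dots+x^k_{n_k}$ of bounded sequences, and $N^+$, $N^-$ are the largest and the smallest of the $k!$ iterated limits of the norm. For these forests our condition is the asymptotic symmetry of \cite{JKO}. It fails in $c_0$. Indeed, if $(s_n)$ is the summing basis and $x=\sum_{i=1}^{2m}(-1)^is_{n_i}$, then $N^-(x)\le1$ while $N^+(x)\ge m$.
\end{example}

\section{Copies of $\ell_p$ in Tree-stable Spaces}\label{sec:lp}

Let $\nu$ be a {\it symmetric} norm on the space $c_{00}$ of finitely supported sequences, that is a norm invariant under signed permutations. Define the pseudometric
\[
d(b,c)=\inf\{\nu(b-\pi c):\pi\ \text{is a signed permutation}\}.
\]
Let $b\sqcup c$ be the juxtaposition of $b$ and $c$ on disjoint supports, and $c^{(m)}$ the juxtaposition of $m$ copies of $c$. Clearly $d(\lambda b,\lambda c)=|\lambda|d(b,c)$ and
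\begin{equation}\label{juxta}
d(b\sqcup b',c\sqcup c')\le d(b,c)+d(b',c').
\end{equation}
The following lemma is a form of the argument of Krivine and Lemberg \cite{K,L}.

\begin{lemma}\label{lem:Krivine}
For every symmetric norm $\nu$ there are $\theta\in[0,1]$ and vectors $u_n\in c_{00}$ with rational coordinates such that $|\nu(u_n)-1|\le1/n$ and $\lim_nd(u_n^{(m)},m^\theta u_n)=0$ for every $m\in\mathbb N$.
\end{lemma}

\begin{proof}
Partition $\mathbb N$ into sets $J_j$ of cardinality $j$, $j\ge1$. For a finitely supported complex sequence $f$ put $\hat f=\sum_j|f(j)|\chi_{J_j}$ and $\|f\|=\nu(\hat f)$. Let $S_m$ be the linear map which sends the $j$-th unit vector to the $mj$-th one. Since $\widehat{S_mf}$ is a permutation of $\hat f^{(m)}$, we have $\|S_m\|\le m$. Also $S_mS_l=S_{ml}$.

Finitely many commuting operators on a complex Banach space have a common sequence of approximate eigenvectors, see \cite{L}. Applying this in the completion and using a diagonal argument, we find scalars $\lambda_m$ and finitely supported $f_n$ with $\|f_n\|=1$ and $\lim_n\|S_mf_n-\lambda_mf_n\|=0$ for all $m$. For $u_n=\hat f_n$ the monotonicity of $\nu$ gives
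\[
d(u_n^{(m)},|\lambda_m|u_n)\le\|S_mf_n-\lambda_mf_n\|\to0.
\]
The sequence $|\lambda_m|=\lim_n\nu(u_n^{(m)})$ is non-decreasing, satisfies $|\lambda_{ml}|=|\lambda_m||\lambda_l|$ and lies between $1$ and $m$. Hence $|\lambda_m|=m^\theta$ with $0\le\theta\le1$. A small perturbation makes $u_n$ rational.
\end{proof}

\begin{theorem}\label{th:KM}
Let $X$ be an infinite dimensional $K$-tree-stable space. Then there is $1\le p<\infty$ such that for every $0<\eps<1/K$ some sequence $(x_i)$ in $X$ satisfies
\[
\Big(\frac1K-\eps\Big)\|a\|_p\le\Big\|\sum_ia_ix_i\Big\|\le(1+\eps)\|a\|_p,\qquad a\in c_{00}.
\]
\end{theorem}

\begin{proof}
i) We first iterate Lemma \ref{lem:Krivine} through the countable ordinals. Call an additive function $e$ {\it odd} if $e\circ\sigma=-e$ for some relabelling $\sigma$ of its forest onto itself. For $c=(c_1,\dots,c_j)$ put $c\cdot e=c_1e\oplus\dots\oplus c_je$. Let $e$ be odd with $N^+(e)>0$, and let $v\in X$. By Lemma \ref{lem:sections}(ii) the numbers $N^\pm(v+c\cdot e)$ do not change if zeros are appended to $c$. By relabelling they do not change under signed permutations of $c$. Thus $\nu(c)=N^+(c\cdot e)$ is a symmetric norm, and its pseudometric satisfies
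\begin{equation}\label{lipschitz}
|N^\pm(v+b\cdot e)-N^\pm(v+c\cdot e)|\le d(b,c).
\end{equation}

Choose a bounded sequence $(v_n)$ in $X$ with $\|v_l-v_m\|\ge1$ for $l\ne m$, and let $D$ be its rational linear span. We define odd additive $D$-valued functions $e_\alpha$, $\alpha<\omega_1$, each on a single tree. Let $e_0(n,l,m)=v_l-v_m$ on the tree with constant value $(t_\circ,t_\circ)$, so that $N^+(e_0)\ge1$. Once $e_\gamma$ is defined, let $\nu_\gamma$, $d_\gamma$ be the corresponding norm and pseudometric, and let $\theta_\gamma$, $u_{\gamma,n}$ be given by Lemma \ref{lem:Krivine}. For $\alpha>0$ choose a non-decreasing sequence of ordinals $\alpha_n$ with $\sup_n(\alpha_n+1)=\alpha$, constant if $\alpha$ is a successor. Let $e_\alpha$ be the function on a tree whose $n$-th restriction is
\[
(e_\alpha)_n=u_{\alpha_n,n}\cdot e_{\alpha_n}.
\]
It is additive and odd, and $N^+(e_\alpha)=1$. Hence $N^-(e_\alpha)\ge1/K$.

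By compactness there is $\theta\in[0,1]$ every neighbourhood of which contains $\theta_\gamma$ for uncountably many $\gamma$. Put $p=1/\theta$. Let $\Gamma_k$ be the unit sphere of $\ell_p^k$ if $p<\infty$, and $\Gamma_k=\{-1,0,1\}^k\setminus\{0\}$ if $p=\infty$.

ii) Set $\eps_k=(1-2^{-k})\eps$, and call $(x_1,\dots,x_k)\in D^k$ {\it good} if
\[
\frac1K-\eps_k\le\Big\|\sum_{i=1}^ka_ix_i\Big\|\le1+\eps_k\quad\text{for all } a\in\Gamma_k.
\]
A {\it tail of level $\alpha$} is a function $s=c_1e_{\gamma_1}\oplus\dots\oplus c_je_{\gamma_j}$ with rational $c_i$ and all $\gamma_i\ge\alpha$. If $T$ is its forest, we say that $s$ {\it continues} $\bar x=(x_1,\dots,x_k)\in D^k$, $k\ge0$, when
\[
\{\xi\in\Omega(T):(x_1,\dots,x_k,s(\xi))\ \text{is good}\}\in\F_T.
\]
Let $G_\alpha$ be the set of finite sequences which are continued by some tail of level $\alpha$. It contains the empty sequence, which is continued by $e_{\alpha+1}$. The sets $G_\alpha$, $\alpha<\omega_1$, decrease and are countable. So there are $\alpha^*<\omega_1$ and a set $G$ such that $G_\alpha=G$ for all $\alpha\ge\alpha^*$.

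iii) We claim that every $\bar x=(x_1,\dots,x_k)\in G$ has an extension of length $k+1$ in $G$. Take $\delta>0$ with $13\delta<\eps_{k+2}-\eps_{k+1}$. With the convention $0^\theta=0$, choose $M\in\mathbb N$ such that for every $(b_1,b_2)\in\Gamma_2$ there is an integer $0\le j\le M$ with
\begin{equation}\label{net}
\big||b_1|-(j/M)^\theta\big|\le\delta,\qquad\big||b_2|-(1-j/M)^\theta\big|\le\delta.
\end{equation}
(If $\theta=0$ then $M=2$ will do.) Then choose $\gamma\ge\alpha^*$ with $|m^{\theta_\gamma}-m^\theta|\le\delta$ for $1\le m\le M$.

By (\ref{filter}), if a tail continues $\bar x$ and one of its summands $c_ie_\alpha$, $\alpha>0$, is replaced by $c_i(e_\alpha)_n$, then for most $n$ the new tail also continues $\bar x$. Among the tails of level $\gamma+1$ which continue $\bar x$ take one with the least $r(T)$. All its ordinals $\gamma_i$ are equal to $\gamma+1$. Indeed, if $\alpha=\gamma_i>\gamma+1$ then $\alpha_n\ge\gamma+1$ for large $n$, and a replacement would contradict minimality. Now we replace the summands of this tail one after another, using large integers $n_i$. We obtain a tail
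\[
s=c\cdot e_\gamma,\qquad c=\bigsqcup_ic_iu_{\gamma,n_i},
\]
which continues $\bar x$ and, by (\ref{juxta}), satisfies $d_\gamma(c^{(m)},m^{\theta_\gamma}c)\le\delta$ for $1\le m\le M$. Since $\nu_\gamma(c)=N^+(s)\le2$, it follows that $d_\gamma(c^{(m)},m^\theta c)\le3\delta$ for $0\le m\le M$. As $c^{(M)}=c^{(j)}\sqcup c^{(M-j)}$, we get
\[
d_\gamma\big(j^\theta c\sqcup(M-j)^\theta c,\ M^\theta c\big)\le9\delta,\qquad 0\le j\le M.
\]
Dividing by $M^\theta$ and using (\ref{net}) we arrive at
\begin{equation}\label{split}
d_\gamma(b_1c\sqcup b_2c,\ c)\le13\delta,\qquad(b_1,b_2)\in\Gamma_2.
\end{equation}

Let $a\in\Gamma_{k+2}$ and $v=\sum_{i\le k}a_ix_i$. We can write $(a_{k+1},a_{k+2})=\lambda(b_1,b_2)$ with $(b_1,b_2)\in\Gamma_2$, $0\le\lambda\le1$ and $(a_1,\dots,a_k,\lambda)\in\Gamma_{k+1}$. By (\ref{lipschitz}) and (\ref{split}) the numbers $N^\pm(v+(a_{k+1}s\oplus a_{k+2}s))$ differ from $N^\pm(v+\lambda s)$ by at most $13\delta$. Hence they belong to the interval
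\[
[1/K-\eps_{k+1}-13\delta,\ 1+\eps_{k+1}+13\delta].
\]
Let $T$ be the forest of $s$. Both $s(\xi)$ and $s(\eta)$ are bounded on a member of $\F_{T+T}$. Applying the last estimate to a sufficiently fine finite net in $\Gamma_{k+2}$, we conclude that
\[
\{(\xi,\eta):(\bar x,s(\xi),s(\eta))\ \text{is good}\}\in\F_{T+T}.
\]
By Lemma \ref{lem:sections}(i) there is $\xi$ such that $s$ continues $(\bar x,s(\xi))$. Thus $(\bar x,s(\xi))\in G_\gamma=G$, and the claim is proved.

iv) We obtain an infinite sequence $(x_i)$ with all initial segments in $G$. Taking the last coefficient equal to zero in the definition of goodness, we see that $1/K-\eps\le\|\sum_{i\le k}a_ix_i\|\le1+\eps$ for all $k$ and $a\in\Gamma_k$. If $p<\infty$ this is the assertion. If $p=\infty$, then $\sum x_i$ is weakly unconditionally Cauchy and not convergent. So $X$ contains $c_0$ by the Bessaga-Pe{\l}czy\'nski theorem, which is impossible by Example \ref{ex:c0}.
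\end{proof}

\section{Quotients and Duals}\label{sec:quotients}

A pointwise optimal lifting of an additive function has no reason to be additive. We shall make it additive by averaging.

\subsection{The additive projection}

We define by recursion the {\it admissible} probabilities $\mu$ on $\Omega(T)$, all finitely supported, together with operators $\Pi_\mu$ on $L_2(\mu)$. By $\EE_\mu$ we denote the expectation, regarded also as the projection onto the constants.
\begin{itemize}
\item[(a)] On $\Omega(\emptyset)$ the point mass is admissible and $\Pi_\mu$ is the identity.
\item[(b)] On a tree $t$, the admissible measures are the finite convex combinations $\mu=\sum_n\lambda_n\mu_n$ with $\mu_n$ admissible on $\Omega(t(n))$. The operator $\Pi_\mu$ acts as $\Pi_{\mu_n}$ on the $n$-th piece.
\item[(c)] If $T=S+S'$, where $S$ is one tree and $S'\ne\emptyset$, the admissible measures are the products $\mu\times\mu'$ of admissible measures, and
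\[
\Pi_{\mu\times\mu'}=\Pi_\mu\otimes\EE_{\mu'}+\EE_\mu\otimes\Pi_{\mu'}-\EE_\mu\otimes\EE_{\mu'}.
\]
\end{itemize}
By induction $\Pi_\mu$ is self-adjoint, and its natural extension to vector valued functions fixes every additive function. The next lemma is a vector valued version of the boundedness of the tree projection of \cite{BRS}; for that projection in rearrangement invariant spaces see \cite{KMS}.

\begin{lemma}\label{lem:projection}
If $E$ has UMD constant at most $\beta$, then $\Pi_\mu$ has norm at most $\beta^2$ on $L_2(\mu;E)$, for every forest and every admissible $\mu$.
\end{lemma}

\begin{proof}
Call a finite family of operators a {\it difference system} if, in a suitable order, it consists of the successive differences of the conditional expectations of a filtration leading from the trivial $\sigma$-algebra to the full one. We claim that there are two difference systems $(A_j)$, $(B_j)$, with a common index set but possibly different orders, such that
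\begin{equation}\label{AB}
\Pi_\mu=\EE_\mu+\sum_jA_jB_j.
\end{equation}
In case (a) both systems are empty. In case (b) both filtrations first reveal $n$, and then refine the pieces one after another by means of the filtrations given for the measures $\mu_n$. The first difference is $\EE_\mu(\,\cdot\mid n)-\EE_\mu$ in both systems. It is idempotent, and (\ref{AB}) follows.

In case (c) let $(A_j),(B_j)$ belong to $\mu$ and $(A'_l),(B'_l)$ to $\mu'$. Revealing the first coordinate before the second one gives the system formed by $A_j\otimes\EE_{\mu'}$ and $\mathrm{Id}\otimes A'_l$. Revealing the second coordinate before the first one gives the system formed by $B_j\otimes\mathrm{Id}$ and $\EE_\mu\otimes B'_l$. The sum of the products of corresponding terms is
\[
(\Pi_\mu-\EE_\mu)\otimes\EE_{\mu'}+\EE_\mu\otimes(\Pi_{\mu'}-\EE_{\mu'})=\Pi_{\mu\times\mu'}-\EE_{\mu\times\mu'},
\]
which proves the claim.

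By (\ref{AB}), $\Pi_\mu$ is the average over all choices of signs of
\[
\Big(\EE_\mu+\sum_j\eps_jA_j\Big)\Big(\EE_\mu+\sum_j\eps_jB_j\Big),
\]
and each factor has norm at most $\beta$.
\end{proof}

\subsection{Additive liftings}

If $g$ maps $\Omega(T)$ into a reflexive space and $N(g)<\infty$, let $\mathrm m(g)$ denote the weak limit of $g$ along $\V_T$.

\begin{proposition}\label{prop:lifting}
Let $E$ be $K$-tree-stable with UMD constant at most $\beta$, and let $Q:E\to X$ be a quotient map. Let $x:\Omega(T)\to X$ be additive, and let $y:\Omega(T)\to E$ be any function with $Qy=x$ and $N(y)<\infty$. Then there is an additive $z:\Omega(T)\to E$ such that $Qz=x$ and the following holds.
\begin{itemize}
\item[$(*)$] For every $A\in\V_T$, every $\eps>0$ and every function $g$ from $\Omega(T)$ to a reflexive space with $N(g)<\infty$, there is an admissible $\mu$ with
\[
\mu(A)=1,\qquad\|z-\Pi_\mu y\|_{L_2(\mu;E)}<\eps,\qquad\|\EE_\mu g-\mathrm m(g)\|<\eps.
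\]
\end{itemize}
Moreover $N^+(z)\le K\beta^2N(y)$.
\end{proposition}

\begin{proof}
The last inequality is a consequence of $(*)$. Indeed, taking a set $A$ on which $\|z\|>N(z)-\eps$ and $\|y\|<N(y)+\eps$, we get from Lemma \ref{lem:projection} that $N(z)\le\beta^2(N(y)+\eps)+2\eps$. It remains to note that $N^+(z)\le KN^-(z)\le KN(z)$.

We construct $z$ by induction on $T$. For $T=\emptyset$ take $z=y$.

i) Let $T$ be one tree $t$, and denote restrictions to $\Omega(t(n))$ by the subscript $n$. For most $n$ we have $N(y_n)\le N(y)+1$. For the other $n$ replace $y_n$ by a lifting of $x_n$ with $\|y_n\|\le2\|x_n\|$ pointwise. This does not affect $(*)$, since $A$ may be diminished. Now $\sup_nN(y_n)<\infty$. The functions $z_n$ given by the induction hypothesis satisfy $\sup_nN^+(z_n)<\infty$, and so they form an additive lifting $z$ of $x$.

Given $A,\eps,g$, there is $U\in\U$ such that $A\cap\Omega(t(n))\in\V_{t(n)}$ and $N(g_n)\le N(g)+1$ for $n\in U$. The vector $\mathrm m(g)$ is the weak limit of $\mathrm m(g_n)$ along $\U$. By Mazur's theorem some finite convex combination $\sum_{n\in U}\lambda_n\mathrm m(g_n)$ is within $\eps/2$ of $\mathrm m(g)$. Apply $(*)$ on each $\Omega(t(n))$ to the trace of $A$, to $\eps/2$ and to $g_n$. If $\mu_n$ are the resulting measures, then $\mu=\sum\lambda_n\mu_n$ is as required.

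ii) Let $T=S+S'$ as in (c), and $x=x_1\oplus x_2$. Moving a constant from one summand to the other, we may assume that $\mathrm m(x_2)=0$. By (\ref{product}) the set $B$ of those $\xi$ for which $N(y(\xi,\cdot))\le N(y)+1$ belongs to $\V_S$. Let $\widetilde E$ be the ultrapower of $E$ along $\V_{S'}$, which is reflexive. For $\xi\in B$ put
\[
y_1(\xi)=\mathrm m(y(\xi,\cdot))\in E,\qquad h(\xi)=[\,\eta\mapsto y(\xi,\eta)-y_1(\xi)\,]\in\widetilde E,
\]
where the brackets denote the class in the ultrapower. Outside $B$ let $y_1$ be any lifting of $x_1$, and $h=0$. Then $Qy_1=x_1$, and $N(y_1)$, $N(h)$ are finite. For every $\xi\in B$ the ultrapower of $Q$ maps $h(\xi)$ to the class of $x_2$, so the same is true of the weak limit $\mathrm m(h)$. Correcting a representative of $\mathrm m(h)$ by a function which tends to zero along $\V_{S'}$, we get a representative $y_2$ with $Qy_2=x_2$. Let $z_1,z_2$ be given by the induction hypothesis for $y_1,y_2$, and set $z=z_1\oplus z_2$.

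Let $A,\eps,g$ be given, and let $\delta>0$. Choose $B_0\subset B$ in $\V_S$ such that $A_\xi\in\V_{S'}$ and $N(g(\xi,\cdot))\le N(g)+1$ for $\xi\in B_0$. Put $g_1(\xi)=\mathrm m(g(\xi,\cdot))$ on $B_0$ and $g_1=0$ elsewhere, so that $\mathrm m(g_1)=\mathrm m(g)$. Applying $(*)$ on $S$ to the set $B_0$ and the function $(g_1,h)$, we find an admissible $\mu$, with finite support $F\subset B_0$, such that
\[
\|z_1-\Pi_\mu y_1\|_{L_2(\mu;E)}<\delta,\quad\|\EE_\mu g_1-\mathrm m(g)\|<\delta,\quad\|\EE_\mu h-\mathrm m(h)\|<\delta.
\]
By the last inequality the set
\[
B'=\big\{\eta:\|\EE_\mu y(\cdot,\eta)-\EE_\mu y_1-y_2(\eta)\|<\delta\big\}\cap\bigcap_{\xi\in F}A_\xi
\]
belongs to $\V_{S'}$. Apply $(*)$ on $S'$ to $B'$ and to $\eta\mapsto(g(\xi,\eta),y(\xi,\eta))_{\xi\in F}$. We get an admissible $\mu'$ carried by $B'$ such that $\|z_2-\Pi_{\mu'}y_2\|_{L_2(\mu';E)}<\delta$ and
\[
\|\EE_{\mu'}g(\xi,\cdot)-g_1(\xi)\|<\delta,\quad\|\EE_{\mu'}y(\xi,\cdot)-y_1(\xi)\|<\delta,\qquad\xi\in F.
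\]
The measure $\mu\times\mu'$ is carried by $A$, and $\|\EE_{\mu\times\mu'}g-\mathrm m(g)\|<2\delta$. In the formula
\[
\Pi_{\mu\times\mu'}y=\Pi_\mu(\EE_{\mu'}y)+\Pi_{\mu'}(\EE_\mu y)-\EE_\mu\EE_{\mu'}y
\]
the functions $\EE_{\mu'}y$, $\EE_\mu y$ and $\EE_\mu\EE_{\mu'}y$ are within $\delta$ of $y_1$, $\EE_\mu y_1+y_2$ and $\EE_\mu y_1$ respectively, on the support of $\mu\times\mu'$. Since $\Pi_{\mu'}$ fixes constants, Lemma \ref{lem:projection} shows that $\Pi_{\mu\times\mu'}y$ is within $(2\beta^2+1)\delta$ of $\Pi_\mu y_1\oplus\Pi_{\mu'}y_2$ in $L_2(\mu\times\mu';E)$. Hence it is within $(2\beta^2+3)\delta$ of $z$. Taking $\delta$ small we obtain $(*)$.
\end{proof}

\subsection{Subspaces of quotients}

\begin{theorem}\label{th:quotient}
Let $E$ be $K$-tree-stable with UMD constant $\beta$, and let $X$ be a quotient of $E$. If $X^*$ is $K'$-tree-stable, in particular if $E^*$ is, then $X$ is $KK'\beta^4$-tree-stable.
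\end{theorem}

\begin{proof}
Let $x:\Omega(T)\to X$ be additive. Since $E$ is reflexive, $x$ has a lifting $y$ with $\|y\|=\|x\|$ pointwise. For $z$ given by Proposition \ref{prop:lifting} we have
\begin{equation}\label{upper}
N^+(x)\le N^+(z)\le K\beta^2N(x).
\end{equation}

Next choose $u:\Omega(T)\to X^*$ with $\|u\|\le1$ and $\langle u,x\rangle=\|x\|$ pointwise. Apply Proposition \ref{prop:lifting} to the space $X^*$, the map $X^*\to\{0\}$ and the function $u$. We get an additive $f:\Omega(T)\to X^*$ which satisfies $(*)$ with respect to $u$, and $N^+(f)\le K'\beta^2$. By Proposition \ref{prop:stable}(ii), $\langle f,x\rangle$ has a limit $\ell$ along $\F_T$.

We show that $\ell=N(x)$. Given $\eps>0$ take $A\in\V_T$ on which $\langle f,x\rangle$ is within $\eps$ of $\ell$ and $\|x\|$ is within $\eps$ of $N(x)$. Let $\mu$ be given by $(*)$. Since $\Pi_\mu$ is self-adjoint and $\Pi_\mu x=x$,
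\[
\int\langle\Pi_\mu u,x\rangle\,d\mu=\int\langle u,x\rangle\,d\mu=\int\|x\|\,d\mu.
\]
Therefore $|\ell-N(x)|\le2\eps+\eps(N(x)+\eps)$, and so $\ell=N(x)$.

Passing to the lower limit along $\F_T$ in $\langle f,x\rangle\le\|f\|\|x\|$ we obtain
\[
N(x)\le N^+(f)N^-(x)\le K'\beta^2N^-(x),
\]
which together with (\ref{upper}) finishes the proof.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{th:main}
The class of UMD spaces $E$ such that $E$ and $E^*$ are tree-stable is closed under isomorphisms, finite direct sums, subspaces, quotients and duals. It contains every UMD space $E$ such that $E$ and $E^*$ have equivalent stable norms. For every $E$ in this class, every infinite dimensional subquotient of $E$ contains an isomorphic copy of $\ell_p$ and has a quotient isomorphic to $\ell_q$, for some $1<p,q<\infty$.
\end{theorem}

\begin{proof}
Isomorphisms, finite sums and duals are clear. Let $E$ be in the class and $X=E/Z$. Then $X^*=Z^\perp\subset E^*$ is tree-stable, and so is $X$ by Theorem \ref{th:quotient}. Thus the class is closed under quotients, and by duality under subspaces. The second assertion follows from Proposition \ref{prop:stable}(i). Finally, if $X$ is an infinite dimensional subquotient of $E$, then Theorem \ref{th:KM} applies to $X$ and to $X^*$, and the exponent $1$ is excluded by reflexivity.
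\end{proof}

Note that the two stable norms need not be dual to each other. In the next corollary complex spaces are regarded as real ones, and $0<\theta<1$.

\begin{corollary}\label{cor:operations}
Let $\mathcal C$ be the class of spaces isomorphic to a subquotient of a UMD space $E$ such that $E$ and $E^*$ have equivalent stable norms. Then $\mathcal C$ contains the scalar field and is closed under the following operations:
\begin{itemize}
\item[(i)] subspaces, quotients, duals and finite direct sums;
\item[(ii)] $X\mapsto L_r(X)$ over any $\sigma$-finite measure, $1<r<\infty$;
\item[(iii)] the interpolation methods $(X_0,X_1)_{\theta,r}$, $1<r<\infty$, and $[X_0,X_1]_\theta$, for any compatible couple of members of $\mathcal C$.
\end{itemize}
Every infinite dimensional member of $\mathcal C$ contains some $\ell_p$, $1<p<\infty$.
\end{corollary}

\begin{proof}
For $Z\subset Y\subset E$ we have $(Y/Z)^*=Z^\perp/Y^\perp$ and $L_r(Y/Z)=L_r(Y)/L_r(Z)$. The assumptions on $E$ are inherited by $E^*$, by finite sums, and by $L_r(E)$, whose dual is $L_{r'}(E^*)$. This gives (i) and (ii).

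By the discrete $J$-method, $(X_0,X_1)_{\theta,r}$ is the image under $(u_n)\mapsto\sum u_n$ of the space of sequences $(u_n)_{n\in\mathbb Z}$ in $X_0\cap X_1$ such that $(2^{-n\theta}u_n)\in\ell_r(X_0)$ and $(2^{n(1-\theta)}u_n)\in\ell_r(X_1)$. So it is isomorphic to a subquotient of $\ell_r(X_0)\oplus\ell_r(X_1)$. For the complex method equip the two boundary lines of the strip with harmonic measure at $\theta$. By \cite[Lemma 4.3.2]{BL} the evaluation at $\theta$ of Calder\'on's analytic functions is bounded for the norm of their boundary values in $L_2(X_0)\oplus L_2(X_1)$. It therefore extends to a bounded map from a subspace of this sum onto $[X_0,X_1]_\theta$. Thus (iii) follows from (i) and (ii). The last assertion is contained in Theorem \ref{th:main}.
\end{proof}

For instance, the conclusion holds for the subquotients of $L_p\oplus L_q$ and of every iterated space $L_{p_1}(L_{p_2}(\cdots L_{p_k}))$, whatever the position of the exponents in $(1,\infty)$.

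\section{Orlicz-Lorentz Spaces and Their Duals}\label{sec:OL}

\subsection{Stability}

In this subsection $\varphi$ satisfies condition $\Delta_2$, the weight $w$ is not assumed to be regular, and $(E,G)$ stands for either $(\Lambda_{\varphi,w},\rho)$ or $(\MM_{\varphi,w},P)$. For Orlicz and Lorentz spaces stability is due to Garling \cite{G} and Raynaud \cite{R}. What we need in addition is the stability of the dual spaces, and the formulas (\ref{modulars}) allow us to treat both cases at once.

We have $G(2f)\le CG(f)$, so the convex functional $G$ is bounded, and hence Lipschitz, on bounded subsets of $E$. By dominated convergence $E$ is order continuous. (For $P$ one uses a fixed $v\prec w$ with $\int\varphi(|f|/v)v<\infty$. For $\rho$ one uses that the sets $\{|f|>s\}$, $s>0$, have finite measure.) Consequently the simple functions with support of finite measure are dense in $E$, and $F(t)=\|\chi_{(0,t)\cap I}\|$ tends to $0$ as $t\to0$. If $a<\infty$ we put $W(t)=W(a)$ for $t\ge a$.

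\begin{lemma}\label{lem:additivity}
For all $b,\eps>0$ there is $\delta>0$ such that
\[
|G(h+g)-G(h)-G(g)|\le\eps
\]
whenever $|h|\le b$, $|\supp h|\le b$, $\|g\|\le b$ and $|\{|g|>\delta\}|\le\delta$.
\end{lemma}

\begin{proof}
It suffices to obtain for $0<\eps<1$ a bound $O(\eps)$, with a constant depending only on $b$ and $E$. Choose $\tau,\eta\in I$ such that
\[
bF(\tau)\le\eps,\qquad W(\tau)/\tau\le(1+\eps)w(\eta).
\]
If $a=\infty$, choose $R$ and then $L$ such that
\[
W(\tau)+W(b)\le\eps W(R),\qquad W(L)/L\le(1+\eps)w(R).
\]
If $a<\infty$ put $L=a$. Finally take $0<\delta\le\tau$ with $W(\delta)\le\eps W(\eta)$ and $\delta F(\max(b,L))\le\eps$.

Remove from $h$ its part on $\{|g|>\delta\}$, and from $g$ its part on $\supp h\cap\{|g|\le\delta\}$. This changes each function by at most $\eps$ in norm. So we may assume that $h$ and $g$ are disjoint. Then (\ref{modulars}) gives
\[
\rho(h+g)\le\rho(h)+\rho(g),\qquad P(h+g)\ge P(h)+P(g).
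\]
For the opposite inequalities we glue two weights. Let $0\le v,v'\prec w$ attain within $\eps$ the extremum in (\ref{modulars}) for $G(h)$ and $G(g)$ respectively. Set
\begin{gather*}
A_1=\{|g|>\delta\},\qquad A_2=\supp h\cap\{v\le W(\tau)/\tau\},\\
A_3=\{0<|g|\le\delta\}\cap\{v'\le W(L)/L\},
\end{gather*}
with $A_3=\emptyset$ instead if $a<\infty$. Put $h'=h\chi_{A_2}$, $g'=g\chi_{A_1\cup A_3}$ and $u=v\chi_{A_2}+v'\chi_{A_1\cup A_3}$. Since $|\{v>W(t)/t\}|\le t$ for all $t$, and likewise for $v'$, we have $\|h-h'\|\le bF(\tau)\le\eps$ and $\|g-g'\|\le\delta F(L)\le\eps$.

We claim that $u\prec(1+\eps)w$. Let $A$ be a set of finite measure $t$, and $t_i=|A\cap A_i|$. If $t_1+t_2\le\eta$, then
\[
\int_{A\cap(A_1\cup A_2)}u\le W(t_1)+(1+\eps)w(\eta)t_2\le(1+\eps)W(t_1+t_2).
\]
If $t_1+t_2>\eta$, this integral is at most $W(\delta)+W(t_2)$, and the same bound holds. This proves the claim for $a<\infty$. Let $a=\infty$. For $t\le R$ we add the inequality
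\[
\int_{A\cap A_3}u\le(1+\eps)w(R)t_3\le(1+\eps)\big(W(t)-W(t_1+t_2)\big),
\]
while for $t>R$ we have $\int_Au\le W(\tau)+W(b)+W(t_3)\le(1+\eps)W(t)$. The claim follows.

Now we use the weight $u/(1+\eps)$ in (\ref{modulars}). If $G=\rho$ we get
\[
(1+\eps)\rho(h+g)\ge\rho(h)+\rho(g)-2\eps-\rho(h-h')-\rho(g-g'),
\]
and if $G=P$ we get
\[
P\Big(\frac{h'+g'}{1+\eps}\Big)\le\int_I\varphi\Big(\frac{|h'+g'|}{u}\Big)u\le P(h)+P(g)+2\eps.
\]
Since $G$ is Lipschitz on bounded sets, the lemma is proved.
\end{proof}

\begin{theorem}\label{th:OLstable}
If $\varphi$ satisfies condition $\Delta_2$, then $\Lambda_{\varphi,w}$ and $\MM_{\varphi,w}$ are stable. In particular every infinite dimensional subspace of $\MM_{\varphi,w}$ contains almost isometric copies of some $\ell_p$, $1\le p<\infty$.
\end{theorem}

\begin{proof}
We show first that $G$ is a stable function. Let $(f_n)$ and $(f'_m)$ be bounded sequences for which both ordinary iterated limits of $G(f_n+f'_m)$ exist. We may pass to subsequences and compute the limits along $\U$. By Helly's theorem we may assume that $f_n^*\to u$ a.e., where $u$ is decreasing, and $u\in E$ by the Fatou property. If $a=\infty$ then $u$ and all $f_n^*$ vanish at infinity, by order continuity. Hence $f_n^*-u\to0$ in measure on the whole of $I$.

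By Ryff's theorem \cite[Chapter 2, Corollary 7.6]{BS} there are measure preserving maps $\sigma_n:\supp f_n\to\supp f_n^*$ with $|f_n|=f_n^*\circ\sigma_n$. Let $J_nk=(\sign f_n)\,k\circ\sigma_n$ on $\supp f_n$, and $J_nk=0$ elsewhere. Then $(J_nk)^*\le k^*$ and $J_nf_n^*=f_n$. Given $\eps>0$, choose a simple function $u_0$ with support of finite measure and $\|u-u_0\|\le\eps$, and put
\[
h_n=J_nu_0,\qquad g_n=J_n(f_n^*-u).
\]
Then $\|f_n-h_n-g_n\|\le\eps$, and $(g_n)$ is bounded and tends to zero in measure. The functions $h_n$ take values in a fixed finite set and their supports have uniformly bounded measures. Define $h'_m,g'_m$ in the same way for $f'_m$.

For fixed $n$ approximate $g_n$ by simple functions and apply Lemma \ref{lem:additivity}. It gives
\[
G(h_n+g_n+h'_m+g'_m)-G(h_n+g_n+h'_m)-G(g'_m)\to0\quad\text{as } m\to\infty.
\]
By the same lemma $G(h_n+h'_m+g_n)-G(h_n+h'_m)-G(g_n)\to0$ as $n\to\infty$, uniformly in $m$. Thus
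\begin{multline*}
\lim_{n,\U}\lim_{m,\U}G(h_n+g_n+h'_m+g'_m)\\
=\lim_{n,\U}\lim_{m,\U}G(h_n+h'_m)+\lim_{n,\U}G(g_n)+\lim_{m,\U}G(g'_m),
\end{multline*}
and similarly in the other order.

Since $F(0+)=0$, the number $G(h_n+h'_m)$ is a fixed continuous function of the finitely many bounded quantities $|\{h_n+h'_m=s\}|$, $s\ne0$. These are fixed linear combinations of
\[
|\{h_n=c\}|,\qquad|\{h'_m=c'\}|,\qquad\int_I\chi_{\{h_n=c\}}\chi_{\{h'_m=c'\}},\qquad c,c'\ne0.
\]
For each of the latter the two iterated limits agree, by weak compactness in $L_2$. Letting $\eps\to0$ we conclude that $G$ is stable.

If the two iterated limits of $\|f_n+f'_m\|$ were $\ell_1<\ell_2$, we could take $\ell_1<\lambda<\ell_2$. By convexity the corresponding limits of $G((f_n+f'_m)/\lambda)$ would be at most $\ell_1/\lambda<1$ and at least $1$ respectively, a contradiction. So $E$ is stable, and the last assertion follows from the Krivine-Maurey theorem.
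\end{proof}

\subsection{Subspaces of quotients}

We still need the UMD property, which we derive from two known facts. An Orlicz space $L_\varphi(\mu)$ over a $\sigma$-finite measure is UMD if $\varphi$ and $\varphi_*$ satisfy $\Delta_2$ \cite{LVY}. If $E$ is a UMD Banach function space and $Y$ is UMD, then the K\"othe-Bochner space $E(Y)$ is UMD \cite{RdF}.

\begin{lemma}\label{lem:UMD}
Let $\varphi$ be an $N$-function such that $\varphi$ and $\varphi_*$ satisfy condition $\Delta_2$, and let $w$ be regular. Then $\Lambda_{\varphi,w}$ is UMD.
\end{lemma}

\begin{proof}
There are $1<p\le q<\infty$ with $\varphi(cu)\le\max(c^p,c^q)\varphi(u)$ for all $c,u>0$. By regularity $W(t)/t^\kappa$ is increasing for some $0<\kappa\le1$. Extend functions by zero outside $I$. The formula $\rho(f)=\int_0^\infty W(|\{|f|>u\}|)\,d\varphi(u)$ gives
\[
\int_I\varphi(f^*(t/\lambda))w(t)\,dt\le\max(\lambda,\lambda^\kappa)\rho(f),\qquad\lambda>0.
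\]
Hence, in the Orlicz space $L_\varphi(w)$ over the measure $w\,dt$ on $I$,
\begin{equation}\label{dilation}
\|f^*(2^k\,\cdot)\|_{L_\varphi(w)}\le\max(2^{-k/p},2^{-k\kappa/q})\|f\|,\qquad k\in\mathbb Z.
\end{equation}
Take $1<s<p$ and $q/\kappa<r<\infty$. The space $Y=L_s(0,\infty)+L_r(0,\infty)$ is UMD, being a quotient of $L_s\oplus L_r$. For a simple $f$ with support of finite measure define a continuous map $Jf:I\to Y$ by $Jf(t)=f(t\,\cdot)$. Since $Y$ is rearrangement invariant,
\[
\|\chi_{(0,1)}\|_Y\,f^*(t)\le\|Jf(t)\|_Y\le\sum_{k\in\mathbb Z}\min(2^{k/s},2^{k/r})f^*(2^kt).
\]
By (\ref{dilation}) and the choice of $s$ and $r$, the map $J$ extends to an isomorphic embedding of $\Lambda_{\varphi,w}$ into the UMD space $L_\varphi(w)(Y)$.
\end{proof}

\begin{theorem}\label{th:OL}
Let $\varphi$ be an $N$-function such that $\varphi$ and $\varphi_*$ satisfy condition $\Delta_2$, and let $w$ be a regular decreasing weight. Then $\Lambda_{\varphi,w}$ and $\MM_{\varphi,w}$ belong to the class $\mathcal C$ of Corollary \ref{cor:operations}. Every infinite dimensional subspace of a quotient of either space contains an isomorphic copy of $\ell_p$ and has a quotient isomorphic to $\ell_q$, for some $1<p,q<\infty$.
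\end{theorem}

\begin{proof}
The space $\Lambda_{\varphi,w}$ is UMD by Lemma \ref{lem:UMD}. It is order continuous, so its dual is its K\"othe dual, which is $\MM_{\varphi_*,w}$ up to equivalence of norms. Both spaces are stable by Theorem \ref{th:OLstable}. Hence Theorem \ref{th:main} applies to $\Lambda_{\varphi,w}$ and to $\MM_{\varphi_*,w}$. It remains to exchange $\varphi$ and $\varphi_*$.
\end{proof}

\begin{example}
For $w=1$ we obtain the reflexive Orlicz spaces on $I$. (When $a<\infty$ one first modifies $\varphi$ near zero.) For $\varphi(u)=u^q$ and $w(t)=t^{q/p-1}$, $1<q\le p<\infty$, we obtain $L_{p,q}$, and duality gives the remaining exponents $1<p<q<\infty$. The theorem also covers the corresponding Orlicz-Lorentz sequence spaces and their duals, because such a sequence space is a subspace of $\Lambda_{\varphi,w}(0,\infty)$ for a step weight $w$.
\end{example}

\begin{remark}
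Some restriction on $\varphi$ is needed in Theorem \ref{th:OL}. For $\varphi(u)=u$ and $w=1$ we get the stable space $L_1$, which has every separable space, in particular that of Tsirelson, as a quotient. We do not know whether the regularity of $w$ can be omitted in the last assertion of that theorem. Nor do we know whether the conclusion of Theorem \ref{th:main} on copies of $\ell_p$ remains true without the assumption on $E^*$, or with reflexivity in place of the UMD property.
\end{remark}

\end{document}
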